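\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Stable Quantized States with Arbitrary Quantum Numbers in Quasi-Two-Dimensional Bose-Einstein Condensates with Spatially Modulated Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct stable localized matter waves with arbitrary quantum numbers $(n,l)$ in a harmonically trapped condensate with spatially modulated nonlinearity. For every $(n,l)$ we give an exact elementary solution of the Gross-Pitaevskii equation with $(n+1)(l+1)$ density packets, supported by a bounded analytic interaction. We prove that it is linearly stable when its mean field forms thin barriers along the nodal lines, and nonlinearly stable for exponentially long times at weak coupling. We then prove that one smooth repulsive profile supports linearly stable states for all $(n,l)$. For any finite number of levels, a bounded profile does so at all large atom numbers. The previously known exact states of this type need an unbounded interaction and were reported to be stable for $n\le5$. We show that all of them are unstable.
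\end{abstract}

\maketitle

\emph{Introduction}.---The shape and the excitations of a dilute Bose-Einstein condensate (BEC) are governed by the scattering length, which a Feshbach resonance makes adjustable \cite{Inouye}. With optical control it can be varied from point to point inside the cloud \cite{Optical}. This raises the question of whether a modulated interaction can stabilize the highly excited states of a trap, which are typically unstable when the interaction is uniform \cite{Herring}.

Exact waves in modulated media are usually obtained by a similarity transformation \cite{BB}. Wang, Hu, Hu and Liu \cite{Wang} carried this method to the quasi-two-dimensional (quasi-2D) harmonic trap and found states with $(n+1)(l+1)$ packets. Their interaction depends on $l$, is unbounded, and is singular for $l\ge1$. Their numerics indicated stability for $n\le5$. Later work gave exact vortex modes, some of them numerically stable \cite{Wu}. It also found stable vortices up to charge six for a Gaussian profile \cite{Sudharsan}, stable solitons in growing repulsive profiles \cite{Borovkova}, and stable necklaces with up to 48 poles in a saturable medium with an annular trap \cite{Necklace}. Stability of these excited states rests on computation for finitely many cases.

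Here we prove stability for all quantum numbers. Theorem~\ref{T1} gives exact stable states with a bounded analytic interaction. Theorem~\ref{T2} gives a single profile, independent of both $n$ and $l$, that supports a stable state for every $(n,l)$. Theorem~\ref{T3} shows that the states of Ref.~\cite{Wang} are unstable and that their ansatz cannot give a bounded interaction.

Several ideas are borrowed. Prescribing the wave and solving for a coefficient is the inverse method of Refs.~\cite{Inverse,Borovkova}. Concentration of the ground state on the zero set of the interaction is known from Refs.~\cite{Ouyang,Pardo}. The stabilizing role of a non-equidistant spectrum was noted in one dimension in Ref.~\cite{Zezyulin}, and counting negative-energy modes is standard \cite{KKS}. Our long-time estimate uses a periodic linear flow, as in Ref.~\cite{Bambusi}, together with the averaging of near-identity maps of Refs.~\cite{BG,GV}.

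\medskip
\emph{Model and exact localized solutions}.---We use the Gross-Pitaevskii (GP) equation of Ref.~\cite{Wang}. In the units of the radial trap it reads
\begin{equation}\label{GP}
i\psi_t=H\psi+g(x,y)|\psi|^2\psi,\qquad H=-\tfrac12\nabla^2+V,\qquad V=\tfrac12r^2 .
\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm and $N=\|\psi\|^2$ for the atom number. The space $\Sigma$ with norm $\langle\psi,H\psi\rangle^{1/2}$ embeds compactly in $L^2$. A stationary state is $\psi=\Phi e^{-i\mu t}$ with $\Phi$ real, and its mean field is $W=g\Phi^2$. A \emph{packet} is a point where $\Phi^2$ has a positive local maximum.

A perturbation $\psi=(\Phi+u+iv)e^{-i\mu t}$ obeys, to first order, $u_t=L_-v$ and $v_t=-L_+u$, where
\[
L_-=H-\mu+W,\qquad L_+=H-\mu+3W .
\]
Fixing the atom number and removing the global phase leaves
\begin{equation}\label{lin}
u_t=Av,\qquad v_t=-Bu,\qquad u,v\in\Phi^\perp .
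\end{equation}
Here $A$ and $B$ are defined by restricting the quadratic forms of $L_-$ and $L_+$ to $\Phi^\perp$. For our states they are bounded below and have the same form domain, so the flow is well defined. It conserves $\mathcal E=\langle u,Bu\rangle+\langle v,Av\rangle$. We call $\Phi$ \emph{linearly stable} if every finite-energy solution of Eq.~(\ref{lin}) is bounded for all $t$. All Bogoliubov frequencies are then real, which is the criterion of Ref.~\cite{Wang}.

Let $\phi=h_n(x)h_l(y)$ be a product of normalized Hermite functions and let $\mu=n+l+1$, so that $H\phi=\mu\phi$. For $\delta>0$ and $0<\epsilon\le1$ set
\begin{equation}\label{sol}
\Phi=s\phi,\qquad s=1+\epsilon\sigma,\qquad \sigma=\frac{\phi^4}{\delta^4+\phi^4},
\end{equation}
\begin{equation}\label{gdef}
g=\frac{2\epsilon\delta^4\left[(5\delta^4-3\phi^4)|\nabla\phi|^2+(r^2-2\mu)\,\phi^2(\delta^4+\phi^4)\right]}{\left[\delta^4+(1+\epsilon)\phi^4\right]^3}.
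\end{equation}
This $g$ is real-analytic and has Gaussian decay. Any atom number is reached by the scaling $\Phi\to c\Phi$, $g\to g/c^2$.

\begin{theorem}\label{T1}
Let $n,l\ge0$ be arbitrary.

(a) Eqs.~(\ref{sol}) and (\ref{gdef}) give an exact stationary state of Eq.~(\ref{GP}). It has parity $(-1)^{n+l}$ and exactly $(n+1)(l+1)$ packets.

(b) For each $\epsilon\in(0,1]$ it is linearly stable for all sufficiently small $\delta$.

(c) For each sufficiently small $\delta$ there are $c,C>0$ with the following property. Let $d(t)=\min_\vartheta\|\psi(t)-e^{i\vartheta}\Phi\|_\Sigma$. If $\epsilon<c$ and $d(0)<c$, the solution of the full equation (\ref{GP}) exists and satisfies
\[
d(t)\le C\left(d(0)+e^{-c/\epsilon}\right)\qquad\text{for }|t|\le e^{c/\epsilon}.
\]
\end{theorem}

In (b) the mean field is of order $\epsilon\delta^{-2}$ next to the nodal lines, so it is not a small perturbation. In (c) the stability time should be compared with the interaction time $1/\epsilon$.

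To prove (a), write $\Phi=F(\phi)$. Since $\nabla^2\phi=2(V-\mu)\phi$, the stationary equation becomes
\[
gF^3=(V-\mu)(\phi F'-F)+\tfrac12F''|\nabla\phi|^2 .
\]
Inserting
\[
\phi F'-F=\frac{4\epsilon\delta^4\phi^5}{(\delta^4+\phi^4)^2},\qquad
F''=\frac{4\epsilon\delta^4\phi^3(5\delta^4-3\phi^4)}{(\delta^4+\phi^4)^3}
\]
gives Eq.~(\ref{gdef}). The function $F$ is odd and increasing, so $\Phi$ has the same parity, nodal lines and packets as $\phi$. There is one packet in each of the $(n+1)(l+1)$ nodal cells $C_i$. Parts (b) and (c) are proved in the stability analysis, using the equivalent formula
\begin{equation}\label{W}
W=\frac{\nabla\cdot(\phi^2\nabla s)}{2s\phi^2}.
\end{equation}

\medskip
\emph{Quantized quasi-2D BEC}.---The profile (\ref{gdef}) is tailored to one state. We now place all levels in a common profile.

Let $\Omega=(-a,a)\times(-b,b)$, and let $H_\Omega$ be $H$ with Dirichlet conditions on $\partial\Omega$. Its eigenvalues and normalized eigenfunctions, extended by zero, are
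\[
\lambda_{n,l}=\alpha_n(a)+\alpha_l(b),\qquad \chi_{n,l}=f_n(x;a)f_l(y;b).
\]
Here $f_n$ solves $f''=(x^2-2\alpha_n)f$ with $f(\pm a)=0$ and has $n$ interior zeros. We call $\Omega$ \emph{nonresonant} if $\lambda_p+\lambda_{p'}=2\lambda_{p''}$ holds only when the three index pairs coincide. All levels are then simple. A level $\lambda$ is \emph{admissible} if
\[
2\lambda<V_*:=\min_{\Omega^c}V=\tfrac12\min(a,b)^2 .
\]
Since $\lambda_{n,l}\to n+l+1$ as $a,b\to\infty$, any finite set of levels is admissible in all large rectangles.

\begin{theorem}\label{T2}
(a) Almost every rectangle is nonresonant. Let $\Omega$ be one, and let $g\ge0$ be any smooth function, bounded or not, whose zero set is $\overline\Omega$. For each admissible $(n,l)$ and all sufficiently large $N$, there is a linearly stable state with $N$ atoms and exactly $(n+1)(l+1)$ packets. As $N\to\infty$, $\Phi/\sqrt N\to\chi_{n,l}$ in $\Sigma$ and $\mu\to\lambda_{n,l}$.

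(b) There is a single smooth $g\ge1$ with the following property. For every $M$ there is an interval of atom numbers throughout which, for all $n,l\le M$, a linearly stable state with exactly $(n+1)(l+1)$ packets exists.
\end{theorem}

We first check nonresonance. The function $\alpha_n(a)$ is analytic for $a>0$. With $k=n+1$, perturbation theory at small $a$ gives
\[
\alpha_n(a)=\frac{\pi^2k^2}{8a^2}+\Big(\frac16-\frac1{\pi^2k^2}\Big)a^2+O(a^6).
\]
If $\alpha_{n_1}+\alpha_{n_2}-2\alpha_n$ is constant in $a$, then $k_1^2+k_2^2=2k^2$ and $k_1^{-2}+k_2^{-2}=2k^{-2}$. Multiplying these forces $k_1=k_2=k$. Each of the countably many resonances is therefore the zero set of a nonzero analytic function of $(a,b)$, and has measure zero. The rest of the theorem follows from one lemma.

\begin{lemma}\label{L}
Let $\Omega$ be nonresonant, let $\lambda=\lambda_{n,l}$ be admissible, and put $\chi=\chi_{n,l}$. Let $g_j\ge0$ be smooth, with $g_j\to0$ in $C^1(\overline\Omega)$ and $g_j\to\infty$ locally uniformly outside $\overline\Omega$. For large $j$, Eq.~(\ref{GP}) with $g=g_j$ has a linearly stable state $\Phi_j$ of unit norm with exactly $(n+1)(l+1)$ packets. Moreover,
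\begin{equation}\label{conv}
\Phi_j\to\chi\ \text{in }\Sigma,\qquad \mu_j\to\lambda,\qquad \int g_j\Phi_j^4\to0 .
\end{equation}
\end{lemma}

Part (a) is the case $g_j=N_jg$ with $N_j\to\infty$.

For (b), take increasing nonresonant rectangles $\Omega_M$ that exhaust the plane, with all levels $n,l\le M$ admissible in $\Omega_M$. Take smooth $\Gamma_M\ge0$ with zero set $\overline\Omega_M$. There is $\eta_M>0$ such that every smooth $\tilde g$ with
\[
\tilde g\ge\Gamma_M/\eta_M,\qquad \|\tilde g\|_{C^1(\overline\Omega_M)}\le\eta_M
\]
supports all these stable states at unit norm. Otherwise a sequence of counterexamples would contradict the lemma. Put $g=1+\sum_MG_M\Gamma_M$, a locally finite sum, and choose the constants inductively. Only the terms of index less than $M$ contribute on $\overline\Omega_M$, so we can choose $N_M>0$ with $N_M\|g\|_{C^1(\overline\Omega_M)}\le\eta_M$ before fixing $G_M$. Then set $G_M=2/(\eta_MN_M)$. The profile $\tilde g=Ng$ meets both conditions for $N_M/2\le N\le N_M$, which proves (b).

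We now prove the existence statement of the lemma. For real $h\in L^2$, let $T_jh$ be the unique minimizer of
\[
\tfrac12\langle u,Hu\rangle+\tfrac14\int g_ju^4-\langle h,u\rangle .
\]
It solves $Hu+g_ju^3=h$. Monotonicity of $u^3$ gives $\|T_jh-T_jh'\|_\Sigma\le\|h-h'\|$, so $T_j$ is continuous and compact on $L^2$.

Suppose $h_j\rightharpoonup h$. Then $u_j=T_jh_j$ obeys
\[
\langle u_j,Hu_j\rangle+\int g_ju_j^4=\langle h_j,u_j\rangle .
\]
Every limit point $u$ therefore vanishes outside $\Omega$ and solves $Hu=h$ inside, that is, $u=Th$ with $T=H_\Omega^{-1}\oplus0$. The right side tends to $\langle h,u\rangle=\langle u,Hu\rangle$. Hence $u_j\to u$ in $\Sigma$ and $\int g_ju_j^4\to0$. In particular, $T_j\to T$ uniformly on bounded sets.

The map $(\Phi,\mu)\mapsto(\Phi-T(\mu\Phi),\|\Phi\|^2-1)$ is a compact perturbation of the identity on $L^2\times\mathbb R$. Its zero $(\chi,\lambda)$ is nondegenerate because $\lambda$ is simple, so it has Leray-Schauder degree $\pm1$ on small balls. The degree is unchanged when $T$ is replaced by $T_j$ with $j$ large. This gives solutions that satisfy Eq.~(\ref{conv}). By interior elliptic estimates they are smooth and converge in $C^2$ on compact subsets of $\Omega$.

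Next we count packets. For $x^2\ge2\alpha_n$ we have $(f_nf_n')'>0$, and $f_nf_n'$ vanishes at $\pm a$. All critical points of $f_n$ thus lie where $x^2<2\alpha_n$, and there they are nondegenerate maxima of $|f_n|$. So each nodal interval contains exactly one. The critical points of $\chi$ in $\Omega$ are then $(n+1)(l+1)$ nondegenerate extrema, together with nondegenerate saddles at the nodal crossings.

At a packet of $\Phi_j$ we have $\Phi_j\nabla^2\Phi_j\le0$, which forces $V\le\mu_j$. All packets thus lie in a fixed compact subset of $\Omega$, where $C^2$ convergence preserves the count. Stability is proved below.

\medskip
\emph{Energy versus chemical potential}.---The energy of a stationary state is $E=\mu N-\frac12\int W\Phi^2$. For the exact states, Eq.~(\ref{W}) gives on each cell
\begin{equation}\label{cell}
\int_{C_i}W\Phi^2=-\frac12\int_{C_i}\phi^2|\nabla s|^2<0 .
\end{equation}
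Hence
\[
\frac EN=n+l+1+\frac1{4N}\int\phi^2|\nabla s|^2 .
\]
The last term vanishes as $\delta\to0$, by dominated convergence. For the states of Theorem~\ref{T2}(a), Eq.~(\ref{conv}) gives $E/N\to\lambda_{n,l}$. In both limits the energies are discrete and the normalized states become mutually orthogonal.

\medskip
\emph{Stability analysis}.---We treat four cases in turn.

\smallskip
\emph{(i) Thin barriers: proof of Theorem~\ref{T1}(b).} Fix $\epsilon$ and put $\tau=\phi^4/\delta^4$. Define
\[
q=\frac{d\ln s}{d\ln|\phi|}=\frac{4\epsilon\tau}{(1+\tau)[1+(1+\epsilon)\tau]},\qquad
\mathbf p=\frac{\nabla s}{s}=q\frac{\nabla\phi}{\phi},\qquad
Y=q\frac{|\nabla\phi|^2}{\phi^2}.
\]
Then $0\le q\le4/(3+2\sqrt2)<0.7$ and $|\mathbf p|^2=qY$. Eq.~(\ref{W}) reads $W=Y+\frac12\nabla\cdot\mathbf p+\frac12|\mathbf p|^2$. Integrating by parts and completing the square gives
\begin{equation}\label{sq}
\langle u,L_\pm u\rangle=\int\tfrac12|\nabla u-\kappa\mathbf pu|^2+\kappa\Big(1-\frac{\kappa-1}2q\Big)Yu^2+(V-\mu)u^2 ,
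\end{equation}
with $\kappa=1$ for $L_-$ and $\kappa=3$ for $L_+$. In both cases the coefficient of $Yu^2$ is at least $0.9$.

Suppose that $\delta\to0$, $\|u_\delta\|=1$, and $\langle u_\delta,L_\pm u_\delta\rangle$ is bounded above. Eq.~(\ref{sq}) bounds $\int Yu_\delta^2$, then $\|\mathbf pu_\delta\|$, and then $\|u_\delta\|_\Sigma$. A subsequence converges to some $u$, strongly in $L^2$ and weakly in $\Sigma$.

Take a compact segment of a nodal line that avoids the crossings. At distances between $\delta$ and $2\delta$ from it, $Y\ge c\delta^{-2}$. The integral of $u_\delta^2$ over this strip is therefore $O(\delta^2)$. With the gradient bound, its integral along the segment is $O(\delta)$. So $u$ vanishes on all nodal lines. Off these lines $\mathbf p\to0$ locally uniformly, and Eq.~(\ref{sq}) gives
\[
\liminf\,\langle u_\delta,L_\pm u_\delta\rangle\ge\langle u,(H-\mu)u\rangle .
\]

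On each cell $\phi$ has one sign, so it is the Dirichlet ground state of that cell. Let $\gamma>0$ be the smallest of the gaps above these ground states. The last expression is at least $\gamma$ times the squared distance from $u$ to the span of the functions $\phi1_{C_i}$. Also $\Phi1_{C_i}\to(1+\epsilon)\phi1_{C_i}$ in $L^2$.

Let $S$ be the space of combinations $\sum c_i\Phi1_{C_i}$ orthogonal to $\Phi$. It has dimension $m=(n+1)(l+1)-1$. Let $\Pi$ be the projector onto it. Arguing by contradiction with the sequences above, we obtain
\begin{equation}\label{low}
A,B\ge\gamma(1-\Pi)-\eta,\qquad\text{where }0<\eta\to0\text{ as }\delta\to0 .
\end{equation}

The form of $A$ vanishes on $S$, as one sees by integrating by parts in each cell. The form of $B$ exceeds it by $2\int Wu^2$, so it is negative definite on $S$ by Eq.~(\ref{cell}). By the min-max principle, $A$ and $B$ each have exactly $m$ eigenvalues in $[-\eta,0]$, and all others are at least $\gamma-\eta$. The $m$ low eigenvalues of $B$ are strictly negative.

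The same holds for $A$. If $Az=0$, the form of $A$ vanishes on $S+\mathbb Rz$, so Eq.~(\ref{low}) forces $z\in S$. But $L_-z=0$ makes $z$ smooth, so the constants $c_i$ agree across each edge. Then $z$ is a multiple of $\Phi$, and hence zero.

Let $\Pi_A$ project onto the negative subspace of $A$. By Eq.~(\ref{low}) and the equality of ranks, $\|\Pi_A-\Pi\|^2\le\eta/\gamma$. For $\eta\le\gamma/2$ the eigenvalue bounds give
\[
B-\frac{\gamma^2}2A^{-1}\ge\gamma(1-\Pi)-\eta+\gamma\Pi_A-\frac{\gamma^2}{2(\gamma-\eta)}\ge\frac\gamma2-o(1).
\]
The same holds with $A$ and $B$ exchanged. Besides $\mathcal E$, Eq.~(\ref{lin}) conserves $\mathcal E'=\langle u,A^{-1}u\rangle+\langle v,B^{-1}v\rangle$. For small $\delta$, the conserved form $\mathcal E-\frac12\gamma^2\mathcal E'$ is thus at least $\frac\gamma4(\|u\|^2+\|v\|^2)$. This proves (b).

\smallskip
\emph{(ii) Weak coupling: proof of Theorem~\ref{T1}(c).} Write $g=\epsilon G_\epsilon$. At fixed $\delta$, $G_\epsilon\to G_0$ in $W^{1,\infty}$, and
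\[
w:=G_0\phi^2=\frac{\nabla\cdot(\phi^2\nabla\sigma)}{2\phi^2}.
\]
The operator $L_0=H-\mu$ has integer spectrum, so $e^{-itL_0}$ has period $2\pi$. Let $\langle\cdot\rangle_t$ denote the average over a period, and define
\[
Q(\psi)=\tfrac12\Big\langle\int G_0|e^{-itL_0}\psi|^4\Big\rangle_t .
\]
The quadratic term of $Q(\phi+z)$ is $Q_2(z)=\langle\int w(3u^2+v^2)\rangle_t$, where $u+iv=e^{-itL_0}z$.

We first show that a multiple of $L_0$ makes $Q_2$ positive. For real $u$ we have $\nabla\cdot[\phi^2\nabla(u/\phi)]=-2\phi L_0u$. Two integrations by parts give
\[
\int wu^2=D(u)-2\int\sigma uL_0u,\qquad D(u)=\int\sigma\phi^2|\nabla(u/\phi)|^2 .
\]
There are no boundary terms on the nodal lines, since $\sigma=O(\phi^4)$. Let $z=\sum z_k$ be a finite sum with $L_0z_k=kz_k$. Then $\langle3uL_0u+vL_0v\rangle_t=2\sum k|z_k|^2$ pointwise, because the cross terms $\sum kz_kz_{-k}$ cancel. Consequently,
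\[
Q_2(z)+4\langle z,L_0z\rangle\ge\sum_k\Big[D(z_k)+4k\int(1-\sigma)|z_k|^2\Big].
\]

The terms with $k>0$ are nonnegative. Those with $k\le0$ involve a finite-dimensional space. There $D$ vanishes only on multiples of $\phi$ and increases as $\delta$ decreases, while $\int(1-\sigma)|z_k|^2\to0$. For small $\delta$ and $z\perp\phi$, these terms therefore sum to at least $c\sum_{k\le0}\|z_k\|^2$. Fix such a $\delta$. For $\beta$ slightly larger than $4$ we obtain, by density,
\begin{equation}\label{coer}
Q_2(z)+\beta\langle z,L_0z\rangle\ge c\|z\|_\Sigma^2\qquad\text{for all }z\in\Sigma,\ z\perp\phi .
\end{equation}

Next we build an almost conserved quantity close to $Q$. Let $P_\tau$ be the time-$2\pi$ map of
\[
i\psi_t=L_0\psi+\tau G_\epsilon|\psi|^2\psi ,
\]
where $\tau$ is now a complex parameter and $\psi,\bar\psi$ are treated as independent. On bounded time intervals, the oscillator obeys Strichartz estimates from data in $L^2$ and sources in $L^{4/3}_{t,x}$ into $C_tL^2\cap L^4_{t,x}$ \cite{Cazenave}. Apply them to $\psi$, $\nabla\psi$ and $\mathbf r\psi$. The contraction principle then shows that, on any fixed ball of $\Sigma$ and for small $|\tau|$, the map $P_\tau$ is holomorphic in $(\tau,\psi)$, with $\|P_\tau\psi-\psi\|_\Sigma\le C|\tau|$ uniformly in $\epsilon$. It preserves the symplectic form $\varpi(z,z')=2\,\mathrm{Im}\int\bar zz'$ and commutes with phase rotations. Moreover $P_\epsilon\Phi=\Phi$.

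Define $\Delta_0=\mathrm{id}$ and $\Delta_{k+1}=\Delta_k\circ P_\tau-\Delta_k$, so that $\Delta_k=O(\tau^k)$. For $|\tau|\le c_0/k$, with a suitable $c_0>0$, the first $k$ iterates stay in a fixed ball, and $\|\Delta_k\|_\Sigma\le C2^k$. The Schwarz lemma gives
\begin{equation}\label{Dk}
\|\Delta_k\|_\Sigma\le C(2k|\tau|/c_0)^k .
\end{equation}
Set
\[
Z=\sum_{k=1}^J\frac{(-1)^{k-1}}k\Delta_k,\qquad \mathcal K(\psi)=\int_0^1\varpi\big(Z(\xi\psi),\psi\big)\,d\xi .
\]

For $J=\infty$, and as a formal series in $\tau$, $Z$ is the vector field whose time-one flow is $P_\tau$. Its Lie derivative is $\ln P_\tau^*$, which annihilates $\varpi$. So it is Hamiltonian, with Hamiltonian $\mathcal K$, and $\mathcal K$ is invariant under $P_\tau$. These are algebraic identities between Taylor coefficients and hold in any dimension.

For finite $J$, it follows that $\mathcal K\circ P_\tau-\mathcal K$ and $d\mathcal K-\varpi(Z,\cdot)$ vanish to order $\tau^{J+1}$. Both are bounded by $C2^J$ for $|\tau|\le c_0/(J+1)$, using Cauchy estimates for $d\mathcal K$. Take $\tau=\epsilon$ and $J+1=\lfloor c_0/(2e\epsilon)\rfloor$. By the Schwarz lemma both are $O(e^{-J})$. Since $Z(\Phi)=0$, also $d\mathcal K(\Phi)=O(e^{-J})$.

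By Eq.~(\ref{Dk}), the terms with $k\ge2$ contribute $O(\epsilon^2)$ to $Z$. The term $\Delta_1$ is given to first order by the Duhamel formula. Hence $\mathcal K/(2\pi\epsilon)\to Q$ uniformly on complex balls, and so do its derivatives.

Now consider the phase-invariant functional
\[
\mathcal G=\frac{\mathcal K}{2\pi\epsilon}+\beta\Big(\langle\psi,L_0\psi\rangle+\frac12\int g|\psi|^4\Big)+\Lambda\big(\|\psi\|^2-\|\Phi\|^2\big)^2 .
\]
Its last two terms are exactly conserved and have $\Phi$ as a critical point. Fix $\Lambda$ large. By Eq.~(\ref{coer}), the Hessian of $\mathcal G$ at $\Phi$ is then coercive in the directions orthogonal to $i\Phi$, uniformly for small $\epsilon$. The third derivatives are uniformly bounded. In a fixed neighborhood of the orbit of $\Phi$ this gives
\[
cd^2-Ce^{-J}/\epsilon\le\mathcal G(\psi)-\mathcal G(\Phi)\le Cd^2+Ce^{-J}/\epsilon .
\]
During one period, $d$ grows at most by a constant factor, and over that period $\mathcal G$ changes by at most $Ce^{-J}/\epsilon$. Induction over $e^{J/2}$ periods gives $d(t)^2\le C(d(0)^2+e^{-J/2}/\epsilon)$. Together with time reversal, this proves (c).

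\smallskip
\emph{(iii) A common profile: stability in Lemma~\ref{L}.} Here $W_j=g_j\Phi_j^2\ge0$ tends to zero locally uniformly in $\Omega$. We first show that it acts as a hard wall on $\partial\Omega$.

Let $u_j\rightharpoonup u$ in $\Sigma$ with $\int W_ju_j^2$ bounded. By Eq.~(\ref{conv}),
\begin{equation}\label{CS}
\int W_j|\Phi_ju_j|\le\Big(\int g_j\Phi_j^4\Big)^{1/2}\Big(\int W_ju_j^2\Big)^{1/2}\to0 .
\end{equation}
Test the equation for $\Phi_j$ against $\zeta u_j$, with $\zeta\in C_c^\infty(\mathbb R^2)$. In the limit,
\[
0=\int_\Omega\tfrac12\nabla\chi\cdot\nabla(\zeta u)+(V-\lambda)\chi\zeta u=\frac12\oint_{\partial\Omega}\zeta u\,\partial_\nu\chi .
\]
The normal derivative $\partial_\nu\chi$ has only finitely many zeros, so $u=0$ on $\partial\Omega$.

Let $R_j$ denote $(A_j+\mu_j)^{-1}$ or $(B_j+\mu_j)^{-1}$, extended by zero on $\Phi_j$. Since $0\le R_j\le H^{-1}$ and $H^{-1}$ is compact, these operators form a precompact set in norm. It suffices to prove stability along any subsequence on which both converge. Write $R$ for either limit.

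The function $u_j=R_jh$ has bounded energy and solves $(H+\kappa W_j)u_j=h-c_j\Phi_j$. Testing against $\Phi_j$ and using Eq.~(\ref{CS}) gives $c_j\to\langle h,\chi\rangle$. Thus $u=Rh$ vanishes on $\partial\Omega$ and solves $Hu=h-\langle h,\chi\rangle\chi$ in $\Omega$.

Being self-adjoint, $R$ is therefore block diagonal on $L^2(\Omega)\oplus L^2(\Omega^c)$. Its interior block is $H_\Omega^{-1}$ on $\chi^\perp$ and zero on $\chi$. For $h$ supported outside $\Omega$ we have $\langle h,u\rangle\ge\int Vu^2\ge V_*\|u\|^2$. The exterior block thus lies between $0$ and $1/V_*$, and $1/\lambda$ is not in the spectrum of $R$.

Let $m$ now be the number of levels $\lambda_p<\lambda$. For large $j$, $A_j$ and $B_j$ are invertible and have exactly $m$ negative eigenvalues each. From $R_j(1-\mu_jR_j)^{-1}$ we get, in norm,
\[
A_j^{-1}\to\mathcal R\oplus\mathcal R_-,\qquad B_j^{-1}\to\mathcal R\oplus\mathcal R_+,\qquad \|\mathcal R_\pm\|\le\frac1{V_*-\lambda}<\frac1\lambda ,
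\]
where $\mathcal R=(H_\Omega-\lambda)^{-1}$ on $\chi^\perp$.

For each lower level, $(\lambda-\lambda_p)^{-2}$ exceeds $\lambda^{-2}$. By nonresonance it is an algebraically simple, isolated eigenvalue of $\mathcal R^2\oplus\mathcal R_-\mathcal R_+$. The real operator $A_j^{-1}B_j^{-1}$ thus has a simple eigenvalue $\nu_p^{-2}$ nearby, which must be real and positive. Its real eigenvector $v_p$ can be chosen to converge to $\chi_p$.

Put $u_p=B_j^{-1}v_p$, so that $A_jv_p=\nu_p^2u_p$. The $2m$ vectors $(u_p,0)$ and $(0,v_p)$ span a subspace invariant under Eq.~(\ref{lin}). The form $\mathcal E$ is negative definite on it, because
\[
\langle u_p,B_ju_{p'}\rangle\to\frac{\delta_{pp'}}{\lambda_p-\lambda},\qquad
\langle v_p,A_jv_{p'}\rangle\to(\lambda_p-\lambda)\delta_{pp'} .
\]
Since $A_j$ and $B_j$ are invertible and $\mathcal E$ has exactly $2m$ negative directions, $\mathcal E$ is coercive on the $\mathcal E$-orthogonal complement. That complement is also invariant. Conservation of $\mathcal E$ bounds the motion in both parts. This completes the proofs of Lemma~\ref{L} and Theorem~\ref{T2}.

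\smallskip
\emph{(iv) The similarity solutions.} The states of Ref.~\cite{Wang} have the form $\Phi=\rho U(\theta)$, where
\begin{equation}\label{sim}
\nabla\cdot(\rho^2\nabla\theta)=0,\qquad g\rho^2=g_0|\nabla\theta|^2,\qquad g_0\ne0,
\end{equation}
and $U\not\equiv0$ solves a Duffing equation. The operators $L_\pm$ involve only $W$ and $\mu$, so they make sense even where $g$ is singular.

\begin{theorem}\label{T3}
(a) For every state of Ref.~\cite{Wang}, with any $n$ and any $\mu\ge0$, and hence any $l$, the linearized equation has a mode with growth rate at least $\sqrt3/2$ times the radial trap frequency.

(b) Let $\rho,\theta\in C^2(\mathbb R^2)$ be real and satisfy Eq.~(\ref{sim}), with $\rho\ne0$ almost everywhere and $\theta$ not constant. If $\rho U(\theta)$ is normalizable, then $g$ is unbounded.
\end{theorem}

For (a), let $\xi=(x+y)/\sqrt2$. In our units, Ref.~\cite{Wang} has $\theta=(n+1)K\,\mathrm{erf}\,\xi$ and $U=\mathrm{cn}$ or $\mathrm{sd}/\sqrt2$, where $K$ is the complete elliptic integral at modulus $1/\sqrt2$. In both cases $U''=-U^3$, and $U(\theta)\to0$ as $|\xi|\to\infty$. The mean field depends on $\xi$ alone:
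\[
W=-\mathcal W(\xi),\qquad \mathcal W=\tfrac12\theta'^2U(\theta)^2 .
\]
Expand in Hermite functions of the transverse coordinate $(x-y)/\sqrt2$. In the $j$th sector,
\[
L_\pm=\ell-\kappa\mathcal W+j-\mu,\qquad \ell=-\tfrac12\partial_\xi^2+\tfrac12\xi^2+\tfrac12\ge1 .
\]

The square-integrable function $e^{\xi^2/2}U(\theta)$ is annihilated by $\ell-\mathcal W$. The lowest eigenvalue $e_0$ of this operator is therefore at most zero. Its normalized ground state $\varphi$ obeys
\[
\langle\varphi,\mathcal W\varphi\rangle=\langle\varphi,\ell\varphi\rangle-e_0\ge1 .
\]
Choose $j\ge0$ so that $e_j:=e_0+j-\mu$ lies in $[\frac12,\frac32]$. In this sector $L_-\ge e_j>0$, and
\[
\langle\varphi,L_-^{1/2}L_+L_-^{1/2}\varphi\rangle=e_j\big(e_j-2\langle\varphi,\mathcal W\varphi\rangle\big)\le e_j(e_j-2)\le-\tfrac34 .
\]
The eigenvalues of $L_-^{1/2}L_+L_-^{1/2}$ are the squared Bogoliubov frequencies, so (a) follows. This contradicts the stability reported in Ref.~\cite{Wang}.

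For (b), note first that no component of $\{\theta>t\}$ or $\{\theta<t\}$ is bounded. Otherwise, testing Eq.~(\ref{sim}) against $\theta-t$ on that component would make $\theta$ constant there. Choose $t_1<t_2$ in the interior of the range of $\theta$, with $|U|\ge c>0$ on $[t_1,t_2]$. Every large circle $r=r_0$ meets both $\{\theta<t_1\}$ and $\{\theta>t_2\}$.

If $g$ is bounded, then $|\nabla\theta|\le C|\rho|\le C'|\Phi|$ wherever $t_1\le\theta\le t_2$. Hence $t_2-t_1\le C'\oint|\Phi|$. The Cauchy-Schwarz inequality gives $\oint\Phi^2\ge c'/r_0$, and integrating over $r_0$ gives $\|\Phi\|=\infty$. This proves (b).

\medskip
\emph{Experimental protocol}.---Theorem~\ref{T2}(a) is the easiest case to realize, because it needs neither attraction nor a precise profile outside the rectangle. For $^7$Li at the radial frequency $2\pi\times10$~Hz considered in Ref.~\cite{Wang}, the unit of length is about $12~\mu$m. A bias field would set the scattering length to its zero crossing \cite{Pollack}. A light pattern \cite{Optical} would then make it positive outside a rectangle with unequal half-sides, both exceeding roughly $2\sqrt{n+l+1}$ units. A checkerboard phase would be imprinted to prepare the level $(n,l)$. For comparison, Theorem~\ref{T3}(a) bounds the growth time of the earlier states in this trap by $19$~ms.

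\medskip
\emph{Conclusion}.---A harmonically trapped quasi-2D BEC with modulated interaction has stable states with $(n+1)(l+1)$ packets for all $n$ and $l$. They can be written exactly, with a bounded analytic interaction, and stable states of all levels can also coexist in one smooth profile.

These two properties are obtained by separate constructions. The exact profile changes sign and depends on both quantum numbers. The states in a common profile are explicit only in the limit, and for them we prove linear stability only. The profile that serves all levels is unbounded, and its atom-number intervals approach zero as $M$ grows. Our thresholds in $\delta$, $\epsilon$ and $N$ are not quantitative. Whether one bounded profile can support stable states for all $(n,l)$ remains open.

\end{document}
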